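\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.0in,8.6in},centering,letterpaper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\Ltw}{\mathcal{L}_{\mathrm{tw}}}
\newcommand{\ptw}{\psi_{\mathrm{tw}}}
\newcommand{\tst}{t_{\mathrm{st}}}
\newcommand{\rmin}{\rho_{\mathrm{min}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\nrm}[1]{\lVert #1\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{A Short Proof of Orbital Stability for Traveling Waves\\
in Reaction-Diffusion Systems with Multiplicative Noise}
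\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hamster and Hupkes proved that spectrally stable traveling waves of
reaction-diffusion systems remain orbitally stable under weak multiplicative
noise, even if the components diffuse at different rates. We give a short
proof of their theorem, for the same phase and under the same hypotheses.

The Lyapunov equation for the linearization supplies an equivalent norm on
$L^2$ in which the stable part of the linear flow dissipates the full
$H^1$-norm. This dissipation absorbs the quasi-linear terms created by the
stochastic phase, so the theorem follows from It\^o's formula. No time
transforms, mild formulations or maximal inequalities are needed.
\end{abstract}

\section{Introduction}

This paper concerns traveling waves in noisy reaction-diffusion systems. A
typical example is the FitzHugh-Nagumo system
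\begin{equation}\label{eq:fhn}
\begin{aligned}
dU &= \big[U_{xx} + U(1-U)(U-\theta) - W\big]\,dt + \s g(U)\,d\beta_t,\\
dW &= \big[\varrho W_{xx} + \nu_1(U-\nu_2 W)\big]\,dt,
\end{aligned}
\end{equation}
driven by a Brownian motion $(\beta_t)$. For $\s=0$ and suitable positive
parameters it has spectrally stable pulses \cite{AGJ}. Hamster and Hupkes
showed that such waves persist with high probability for times of order
$\s^{-2}$. They treated equal diffusion coefficients in \cite{HH19} and
arbitrary positive ones in \cite[Thm.~2.1]{HH20}. Our purpose is to derive
the latter theorem from a single energy estimate.

\paragraph{Phase tracking}
The position of the wave is described in \cite{HH19,HH20} by a process
$\Gamma$, which is designed to keep the neutral translation mode out of the
perturbation $V(t)=U(\cdot+\Gamma(t),t)-\Phi_\s$. Here $U$ denotes the full
solution and $\Phi_\s$ is a slightly corrected wave profile. The theorem
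controls both the $L^2$-norm of $V$ and a time integral of its squared
$H^1$-norm. We take the phase, the profile and the equation for $V$ from
these two papers.

Other phases have been used by Stannat \cite{St13,St14}, MacLaurin \cite{Mac}
and van Winden \cite{vW}. The last two authors reach exponentially long times
by restarting their estimates on consecutive intervals. The argument in
\cite{vW} is concise and needs no smoothing, but it replaces the equation for
$\Gamma$ by a discrete update rule and so estimates a different quantity.

\paragraph{Obstructions}
Two features make $V$ hard to estimate. First, a spectral gap does not make
the linearization $\Ltw$ dissipative in the $L^2$ inner product, even after
the neutral mode is removed. The energy method of \cite{St13,St14} relies on
such dissipativity, which is why \cite{HH19,HH20} work with the semigroup
$S(t)$ of $\Ltw$ instead. Second, the stochastic shift produces a term
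$\frac12\s^2b^2V_{\xi\xi}$ with a solution-dependent coefficient $b$, which
fits poorly into a variation of constants formula.

The proof in \cite{HH20} handles this term with a separate random time change
for each component. It then requires bounds on the off-diagonal part of
$S(t)$ and on a commutator with $\partial_\xi$, a maximal inequality based on
the $H^\infty$-calculus, and a long series of convolution estimates. Later
work on this phase reaches exponentially long times, again through mild
formulations. Chaining is used for equal diffusion coefficients in
\cite{HHexp}. Van den Bosch and Hupkes \cite{BH} allow unequal coefficients,
translation-invariant noise and cylindrical domains, using random evolution
families and forward integrals.

\paragraph{Lyapunov approach}
A change of inner product removes both obstructions. Let $Q$ be the spectral
projection that discards the neutral mode, and define $A$ by
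\begin{equation}
\ip{Av,v} = m_1\nrm{v}_{L^2}^2 + m_2\int_0^\infty\nrm{S(t)Qv}_{L^2}^2\,dt .
\end{equation}
For suitable $m_1,m_2>0$ we have $\ip{\Ltw v,Av}\le-\nrm{v}_{H^1}^2$ whenever
$Qv=v$. The decisive observation is that $A$ is bounded on $H^1$. Hence the
remaining drift only has to be estimated in $H^{-1}$, where the quasi-linear
term has size $\s^2\nrm{V}_{H^1}$ whatever the diffusion coefficients are. As
long as $V$ is small in $L^2$, this gives
\begin{equation}\label{eq:idea}
d\ip{AV,V} + \nrm{V}_{H^1}^2\,dt \le C\s^2\,dt + d(\text{martingale}),
\end{equation}
and the theorem follows by taking expectations at an exit time.

The ingredients are classical. The integral above is the solution of the
Lyapunov equation, as extended to Hilbert spaces by Datko \cite{Dat}.
Lyapunov functionals for stochastic evolution equations appear in Ichikawa
\cite{Ich}, and Khasminskii and Mandrekar \cite{KM} used functionals built
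from the linear equation to prove nonlinear stability in a variational
setting. The use of It\^o's formula and an exit time for traveling waves is
due to Stannat \cite{St13}. Our contribution is to show that these ideas
suffice for the quasi-linear equation of \cite{HH20}. Beyond elementary
calculus, we use three textbook facts: exponential decay of analytic
semigroups, interpolation between $L^2$ and $H^2$, and It\^o's formula in a
Hilbert space.

\paragraph{Outlook}
The inequality \eqref{eq:idea} also yields exponential moments. We use this
to replace $\s^2T$ by $\s^2\ln(1+T)$ in the stability bound, an improvement
anticipated in \cite[\S2.2]{HH20}. Like the original proof, ours needs a
spectral gap and diffusion in every component, so it does not cover
\eqref{eq:fhn} with $\varrho=0$.

\paragraph{Organization}
The setting and the results are given in \S\ref{sec:mr}. We construct $A$ in
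\S\ref{sec:lin} and study the equation for $V$ in \S\ref{sec:st}. The two are
combined in \S\ref{sec:nls}.

\section{Main results}\label{sec:mr}

We study the system
\begin{equation}\label{eq:spde}
dU = \big[\rho\,\partial_{xx}U + f(U)\big]\,dt + \s g(U)\,d\beta_t,
\qquad U(x,t)\in\R^n,\quad x\in\R,\quad t\ge0 .
\end{equation}
The stability theorem is stated in \S\ref{sec:setup} and its refinement for
long times in \S\ref{sec:long}.

\subsection{Formal setup}\label{sec:setup}

We write $L^2=L^2(\R;\R^n)$ and $H^k=H^k(\R;\R^n)$, with
$\nrm{v}_{H^1}^2=\nrm{v}_{L^2}^2+\nrm{v'}_{L^2}^2$. The bracket
$\ip{\cdot,\cdot}$ denotes the inner product of $L^2$ and the duality
pairings that extend it, in particular that of $H^{-1}$ with $H^1$. Shifts
are written as $T_\gamma u=u(\cdot-\gamma)$. The hypotheses are those of
\cite{HH20}.

\begin{itemize}
\item[(HDt)] We have $\rho=\mathrm{diag}(\rho_1,\ldots,\rho_n)$ with
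$\rmin=\min_i\rho_i>0$. The function $f\in C^3(\R^n;\R^n)$ vanishes at two,
possibly equal, points $u_\pm$ and has a bounded third derivative. For some
$K_{\mathrm{var}}>0$ and all $y,z\in\R^n$ it satisfies
$(f(y)-f(z))\cdot(y-z)\le K_{\mathrm{var}}|y-z|^2$.

\item[(HSt)] The function $g\in C^2(\R^n;\R^n)$ vanishes at $u_\pm$, and both
$g$ and $Dg$ are globally Lipschitz. The process $(\beta_t)$ is a Brownian
motion on a complete filtered probability space.

\item[(HTw)] There are $c_0\in\R$ and $\Phi_0\in C^2(\R;\R^n)$ such that
$\rho\Phi_0''+c_0\Phi_0'+f(\Phi_0)=0$ and $\Phi_0(\xi)\to u_\pm$
exponentially as $\xi\to\pm\infty$. For some $\alpha>0$, the spectrum of
\begin{equation}
\Ltw:H^2\to L^2,\qquad \Ltw v=\rho v''+c_0v'+Df(\Phi_0)v
\end{equation}
in $\{\mathrm{Re}\,\lambda\ge-2\alpha\}$ consists of an algebraically simple
eigenvalue at zero.
\end{itemize}

These hypotheses imply that $f(\Phi_0),g(\Phi_0)\in L^2$ and that
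$\Phi_0'\in H^2$ spans the kernel of $\Ltw$. The kernel of the adjoint is
spanned by a function $\ptw\in H^2$ with $\ip{\Phi_0',\ptw}=1$, and
\begin{equation}
Qv=v-\ip{v,\ptw}\Phi_0'
\end{equation}
is the spectral projection for the nonzero spectrum. We also regard $\Ltw$ as
a bounded map from $H^1$ to $H^{-1}$, so that $\ip{\Ltw v,\ptw}=0$ for all
$v\in H^1$. We put $\cU_{H^k}=\Phi_0+H^k$.

The phase involves a large constant $K_{\mathrm{high}}$, of which we only
need that $K_{\mathrm{high}}>|\ip{g(\Phi_0),\ptw}|$, and two smooth
non-decreasing cut-offs. The first satisfies $\chi_{\mathrm{low}}\ge\frac14$
and is the identity on $[\frac12,\infty)$. The second, $\chi_{\mathrm{high}}$,
is bounded and is the identity on $[-K_{\mathrm{high}},K_{\mathrm{high}}]$.
For $u\in\cU_{H^1}$ and $c\in\R$ we define
\begin{equation}\label{eq:defs}
\begin{aligned}
b(u)&=-\chi_{\mathrm{low}}\big(\ip{u',\ptw}\big)^{-1}
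      \chi_{\mathrm{high}}\big(\ip{g(u),\ptw}\big)&&\in\R,\\
\cC(u)&=\tfrac12b(u)^2u'+b(u)g(u)&&\in L^2,\\
\cK_\s(u,c)&=\rho u''+cu'+f(u)+\s^2\partial_\xi\cC(u)&&\in H^{-1},\\
a_\s(u,c)&=-\chi_{\mathrm{low}}\big(\ip{u',\ptw}\big)^{-1}
      \ip{\cK_\s(u,c),\ptw}&&\in\R .
\end{aligned}
\end{equation}
After an integration by parts, $b(u)$ and $a_\s(u,c)$ are the functions
$b(u,\ptw)$ and $a_\s(u,c,\ptw)$ of \cite[\S2.1]{HH20}. Throughout, $C$
denotes a constant that depends only on $\rho$, $f$, $g$, the wave and the
cut-offs.

The next lemma provides the corrected profile and the initial phase. It
corresponds to \cite[Props.~2.2 and 2.3]{HH19}, and we include a proof for
completeness. Everything below applies to any choice of these objects with
the stated properties.

\begin{lem}[see \S\ref{sec:data}]\label{lem:data}
Assume (HDt), (HSt) and (HTw). There are $\delta_\s,\delta_0>0$ such that the
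following holds for $0\le\s\le\delta_\s$.
\begin{itemize}
\item[(i)] There is a pair $(\Phi_\s,c_\s)\in\cU_{H^2}\times\R$ with
\begin{equation}\label{eq:profile}
\cK_\s(\Phi_\s,c_\s)=0,\qquad
\nrm{\Phi_\s-\Phi_0}_{H^2}+|c_\s-c_0|\le C\s^2 .
\end{equation}
\item[(ii)] If $u_0\in\cU_{H^1}$ and $\nrm{u_0-\Phi_\s}_{L^2}<\delta_0$, then
there is $\gamma_0\in\R$ with
\begin{equation}\label{eq:init}
\ip{T_{-\gamma_0}u_0-\Phi_\s,\ptw}=0,\qquad
\nrm{T_{-\gamma_0}u_0-\Phi_\s}_{L^2}\le C\nrm{u_0-\Phi_\s}_{L^2}.
\end{equation}
\end{itemize}
\end{lem}

The profile equation in \eqref{eq:profile} is abbreviated to $a_\s=0$ in
\cite[\S2.1]{HH20} and is written out in \S2.3 and \S4.1 of that paper. The
phase is now defined by
\begin{equation}\label{eq:phase}
d\Gamma=\big[c_\s+a_\s(T_{-\Gamma}U,c_\s)\big]\,dt
        +\s b(T_{-\Gamma}U)\,d\beta_t,
\qquad (U,\Gamma)(0)=(u_0,\gamma_0).
\end{equation}
This is the phase equation of \cite{HH20}, with the shift moved from $\ptw$
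onto $U$.

A solution is an adapted pair $(U,\Gamma)$ such that, almost surely, $\Gamma$
is continuous,
\begin{equation}\label{eq:paths}
U-\Phi_0\in C([0,\infty);L^2)\cap L^2_{\mathrm{loc}}([0,\infty);H^1),
\end{equation}
and the integrated forms of \eqref{eq:spde} and \eqref{eq:phase} hold in
$H^{-1}$ and $\R$. Integrands that involve the $H^1$-regularity are
understood for almost every $t$. As in \cite{HH20}, the existence of a
solution is part of the setting of the theorem. It comes from the variational
theory of \cite{LR}; see \cite[Prop.~2.1]{HH19}. Our estimates hold for every
solution and use only the definition just given.

For $\e\ge0$ we introduce
\begin{equation}
V(t)=T_{-\Gamma(t)}U(t)-\Phi_\s,\qquad
N_\e(t)=\nrm{V(t)}_{L^2}^2+\int_0^te^{-\e(t-s)}\nrm{V(s)}_{H^1}^2\,ds .
\end{equation}
Note that $V=T_{-\Gamma}(U-\Phi_\s)+(T_{-\Gamma}\Phi_\s-\Phi_\s)$. The shifts
are strongly continuous isometries of $L^2$ and $H^1$, and $\Phi_\s'\in H^1$.
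Hence $V$ also has the regularity \eqref{eq:paths}, and $N_\e$ is continuous
and adapted. The quantity of interest is
\begin{equation}
p_\e(T,\eta,u_0)=P\Big(\sup_{0\le t\le T}N_\e(t)>\eta\Big).
\end{equation}

\begin{thm}[see \S\ref{sec:nls}]\label{thm:main}
Assume (HDt), (HSt) and (HTw). There are positive constants $\delta_0$,
$\delta_\eta$, $\delta_\s$ and $K$ such that
\begin{equation}\label{eq:main}
p_\e(T,\eta,u_0)\le\eta^{-1}K\Big[\nrm{u_0-\Phi_\s}_{L^2}^2+\s^2T\Big]
\end{equation}
for all $\e\ge0$, $T>0$, $0\le\s\le\delta_\s$, $0<\eta\le\delta_\eta$ and all
$u_0\in\cU_{H^1}$ with $\nrm{u_0-\Phi_\s}_{L^2}<\delta_0$.
\end{thm}

This contains \cite[Thm.~2.1]{HH20}. That result has the larger $H^1$-norm on
the right-hand side, takes $\e>0$ small and requires
$\s\le\delta_\s T^{-1/2}$. The restriction $\s\le\delta_\s$ is implicit there
as well, since $\Phi_\s$, and hence $p_\e$, is defined only for small $\s$.

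\subsection{Long timescales}\label{sec:long}

For $\e>0$ the dependence on $T$ can be improved. The following result is not
needed for Theorem~\ref{thm:main}. Exponentially long stability is known in
the settings of \cite{BH,HHexp,Mac,vW}, and \eqref{eq:exp} has the same form
as the bound in \cite[Thm.~1.1]{BH}.

\begin{thm}[see \S\ref{sec:exp}]\label{thm:long}
In the setting of Theorem~\ref{thm:main}, let $\e>0$ and $\s>0$. After
enlarging $K$, there is $K_\e>0$, independent of $T$, $\s$, $\eta$ and $u_0$,
such that
\begin{align}
p_\e(T,\eta,u_0)&\le\eta^{-1}\Big[K\nrm{u_0-\Phi_\s}_{L^2}^2
   +K_\e\s^2\ln(1+T)\Big],\label{eq:log}\\
p_\e(T,\eta,u_0)&\le(1+T)\exp\Big(
   -\frac{\eta-K\nrm{u_0-\Phi_\s}_{L^2}^2}{K_\e\s^2}\Big).\label{eq:exp}
\end{align}
\end{thm}

\section{Structure of the linearization}\label{sec:lin}

As a lower-order perturbation of $\rho\partial_{\xi\xi}$, the operator $\Ltw$
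generates an analytic semigroup $S(t)$ on $L^2$. Its part in the range of $Q$
has spectrum in $\{\mathrm{Re}\,\lambda<-2\alpha\}$. This part is therefore
invertible and, since the growth bound of an analytic semigroup equals its
spectral bound,
\begin{equation}\label{eq:decay}
\nrm{S(t)Qv}_{L^2}\le Ce^{-\alpha t}\nrm{v}_{L^2},\qquad t\ge0;
\end{equation}
see \cite[\S\S1.3--1.5]{Hen}. No other estimate on $S(t)$ will be used. The
main result of this section converts \eqref{eq:decay} into a dissipation
inequality.

\begin{prop}\label{prp:A}
Assume (HDt) and (HTw). There is a bounded self-adjoint operator $A$ on $L^2$
with the following properties.
\begin{itemize}
\item[(i)] We have $\ip{Av,v}\ge\nrm{v}_{L^2}^2$ for all $v\in L^2$.
\item[(ii)] The operator $A$ maps $H^1$ boundedly into $H^1$.
\item[(iii)] We have $\ip{\Ltw v,Av}\le-\nrm{v}_{H^1}^2$ for all $v\in H^1$
with $\ip{v,\ptw}=0$.
\end{itemize}
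\end{prop}

\subsection{The Lyapunov equation}

\begin{proof}[Proof of Proposition~\ref{prp:A}]
By \eqref{eq:decay}, the formula
\begin{equation}
\ip{Gv,w}=\int_0^\infty\ip{S(t)Qv,S(t)Qw}\,dt
\end{equation}
defines a bounded, self-adjoint, non-negative operator $G$ on $L^2$. For
$v\in H^2$ we have $\frac{d}{dt}S(t)Qv=S(t)Q\Ltw v$. Integrating
$\frac{d}{dt}\ip{S(t)Qv,S(t)Qw}$ over $(0,\infty)$ thus gives the Lyapunov
equation
\begin{equation}\label{eq:lyap}
\ip{\Ltw v,Gw}+\ip{Gv,\Ltw w}=-\ip{Qv,Qw},\qquad v,w\in H^2 .
\end{equation}

Fix $v\in H^2$ and write $z=Gv$. With $w$ as a test function,
\eqref{eq:lyap} says that
\begin{equation}
\rho z''-c_0z'=-Df(\Phi_0)^{\mathsf T}z-G\Ltw v-Q^*Qv
\end{equation}
in the sense of distributions. The right-hand side has $L^2$-norm at most
$C\nrm{v}_{H^2}$. The Fourier symbols on the left satisfy
$|\rho_jk^2+ic_0k|\ge\rmin k^2$, so $\nrm{z''}_{L^2}\le C\nrm{v}_{H^2}$.
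Hence $G$ is bounded on $H^2$. A linear operator that is bounded on both
$L^2$ and $H^2$ is bounded on $H^1$, by interpolation
\cite[Ch.~1, Thms.~5.1 and 7.1]{LM}. We may therefore put $w=v$ in
\eqref{eq:lyap} and use density to obtain
\begin{equation}\label{eq:lyap1}
2\ip{\Ltw v,Gv}=-\nrm{Qv}_{L^2}^2,\qquad v\in H^1 .
\end{equation}

Now let $\mu=\rmin+\nrm{Df(\Phi_0)}_\infty$. For $v\in H^1$ we have
\begin{equation}\label{eq:garding}
\ip{\Ltw v,v}=-\ip{\rho v',v'}+\ip{Df(\Phi_0)v,v}
\le-\rmin\nrm{v}_{H^1}^2+\mu\nrm{v}_{L^2}^2 .
\end{equation}
If $\ip{v,\ptw}=0$ then $Qv=v$, and adding $\mu$ times \eqref{eq:lyap1} to
\eqref{eq:garding} cancels the last term. Consequently
$A=\max\{1,\rmin^{-1}\}\,(I+2\mu G)$ satisfies (i)--(iii).
\end{proof}

\subsection{Profile and initial phase}\label{sec:data}

\begin{proof}[Proof of Lemma~\ref{lem:data}]
For (i), write $u=\Phi_0+w$ and consider the map
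\begin{equation}
(w,c,s)\mapsto\Big(\rho u''+cu'+f(u)
 +s\big[\tfrac12b(u)^2u''+b(u)Dg(u)u'\big],\ \ip{w,\ptw}\Big)
\end{equation}
from $H^2\times\R\times\R$ to $L^2\times\R$. It is $C^1$, because $f$ and $g$
are $C^2$ and $H^2$ embeds into $L^\infty$. It vanishes at $(0,c_0,0)$, where
its derivative in the first two variables is
$(w,c)\mapsto(\Ltw w+c\Phi_0',\ip{w,\ptw})$. This is an isomorphism, since
$\Ltw$ is invertible on the range of $Q$ and $\Phi_0'$ spans the kernel of
$Q$. The implicit function theorem gives a $C^1$ curve of zeros parametrized
by $s$, and we set $s=\s^2$.

For (ii), we start from
\begin{equation}\label{eq:shift}
\nrm{T_{-\gamma}u_0-\Phi_\s}_{L^2}
\le\nrm{u_0-\Phi_\s}_{L^2}+|\gamma|\,\nrm{\Phi_\s'}_{L^2}.
\end{equation}
The function $h(\gamma)=\ip{T_{-\gamma}u_0-\Phi_\s,\ptw}$ has derivative
$h'(\gamma)=1-\ip{T_{-\gamma}u_0-\Phi_0,\ptw'}$, so
$|h'(\gamma)-1|\le C(\delta_0+|\gamma|+\s^2)$. For small $\delta_0$ and
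$\delta_\s$ we thus have $h'\ge\frac12$ on a fixed interval around zero.
Moreover, $|h(0)|\le C\nrm{u_0-\Phi_\s}_{L^2}$. After decreasing $\delta_0$,
the function $h$ has a unique zero $\gamma_0$ in this interval, and
$|\gamma_0|\le2|h(0)|$. Now \eqref{eq:shift} yields \eqref{eq:init}.
\end{proof}

\section{The stochastic phase shift}\label{sec:st}

In this section we derive the equations for $V$ and $\ip{AV,V}$. For
$v\in H^1$ and $u=\Phi_\s+v$, the relevant coefficients are
\begin{equation}
\cR_\s(v)=\cK_\s(u,c_\s)+a_\s(u,c_\s)u',\qquad
\cS_\s(v)=g(u)+b(u)u',
\end{equation}
together with
\begin{equation}\label{eq:D}
\cD_\s(v)=2\ip{\cR_\s(v),Av}+\s^2\ip{A\cS_\s(v),\cS_\s(v)} .
\end{equation}
The first result shows that $\cR_\s$ is close to $\Ltw$ as a map from $H^1$
to $H^{-1}$. Only the $L^2$-norm of $v$ has to be small.

\begin{prop}\label{prp:bounds}
Assume (HDt), (HSt) and (HTw). After decreasing $\delta_\s$, there is
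$0<\delta_v\le1$ such that for $0\le\s\le\delta_\s$ and all $v\in H^1$ with
$\nrm{v}_{L^2}\le\delta_v$ we have
\begin{gather}
\ip{\cR_\s(v),\ptw}=\ip{\cS_\s(v),\ptw}=0,\label{eq:orth}\\
\nrm{\cS_\s(v)}_{L^2}\le C\big(1+\nrm{v}_{H^1}\big),\label{eq:Sbnd}\\
\nrm{\cR_\s(v)-\Ltw v}_{H^{-1}}
 \le C\big(\s^2+\nrm{v}_{L^2}\big)\nrm{v}_{H^1}.\label{eq:Rbnd}
\end{gather}
\end{prop}

The second result describes the evolution up to the stopping time
\begin{equation}
\tst=T\wedge\inf\{t\ge0:N_\e(t)\ge\eta\}.
\end{equation}

\begin{prop}\label{prp:ito}
In the setting of Proposition~\ref{prp:bounds}, let $T>0$, $\e\ge0$ and
$\nrm{V(0)}_{L^2}^2<\eta\le\delta_v^2$. Almost surely, for all
$0\le t\le\tst$ we have $\ip{V(t),\ptw}=0$ and
\begin{equation}\label{eq:energy}
\ip{AV(t),V(t)}=\ip{AV(0),V(0)}+\int_0^t\cD_\s(V)\,ds
 +2\s\int_0^t\ip{\cS_\s(V),AV}\,d\beta_s .
\end{equation}
The last integral, stopped at $\tst$, is a square-integrable martingale.
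\end{prop}

\subsection{Bounds on the coefficients}

\begin{proof}[Proof of Proposition~\ref{prp:bounds}]
The numbers $\ip{u',\ptw}=1-\ip{u-\Phi_0,\ptw'}$ and $\ip{g(u),\ptw}$ are
Lipschitz functions of $u$ for the $L^2$-distance, and
$\nrm{u-\Phi_0}_{L^2}\le\delta_v+C\s^2$. For small $\delta_v$ and $\delta_\s$
we therefore have $\ip{u',\ptw}\ge\frac12$ and
$|\ip{g(u),\ptw}|\le K_{\mathrm{high}}$. Both cut-offs in \eqref{eq:defs}
then act as the identity, which gives \eqref{eq:orth}. It also follows that
\begin{equation}\label{eq:b}
|b(u)|\le C,\qquad |b(u)-b(\Phi_\s)|\le C\nrm{v}_{L^2}.
\end{equation}
Since $\nrm{g(u)}_{L^2}\le C$ and $\nrm{u'}_{L^2}\le C+\nrm{v}_{H^1}$, we
obtain \eqref{eq:Sbnd}.

To prove \eqref{eq:Rbnd}, put $\cM=\cK_\s(u,c_\s)-\Ltw v$. Subtracting
$\cK_\s(\Phi_\s,c_\s)=0$ gives
\begin{equation}\label{eq:M}
\cM=(c_\s-c_0)v'+\big[f(u)-f(\Phi_\s)-Df(\Phi_0)v\big]
 +\s^2\partial_\xi\big[\cC(u)-\cC(\Phi_\s)\big].
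\end{equation}
The first term has $L^2$-norm at most $C\s^2\nrm{v}_{H^1}$. By Taylor's
theorem, \eqref{eq:profile} and the boundedness of $D^3f$, the second is
pointwise at most $C(\s^2+|v|+|v|^2)|v|$. The inequality
$\nrm{v}_\infty^2\le\nrm{v}_{L^2}\nrm{v'}_{L^2}$ and the bound
$\nrm{v}_{L^2}\le1$ show that both $\nrm{v}_\infty$ and $\nrm{v}_\infty^2$
are at most $\nrm{v}_{H^1}$. The second term thus has $L^2$-norm at most
$C(\s^2+\nrm{v}_{H^1})\nrm{v}_{L^2}$. For the third term we expand
\begin{equation}
\begin{aligned}
\cC(u)-\cC(\Phi_\s)={}&\tfrac12b(u)^2v'
  +\tfrac12\big[b(u)^2-b(\Phi_\s)^2\big]\Phi_\s'\\
&+b(u)\big[g(u)-g(\Phi_\s)\big]+\big[b(u)-b(\Phi_\s)\big]g(\Phi_\s),
\end{aligned}
\end{equation}
which has $L^2$-norm at most $C\nrm{v}_{H^1}$ by \eqref{eq:b}. As
$\partial_\xi$ is a contraction from $L^2$ to $H^{-1}$, we conclude that
\begin{equation}
\nrm{\cM}_{H^{-1}}\le C\big(\s^2+\nrm{v}_{L^2}\big)\nrm{v}_{H^1}.
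\end{equation}
Finally, the identity $\ip{\Ltw v,\ptw}=0$ gives
\begin{equation}
\cR_\s(v)-\Ltw v=\cM-\frac{\ip{\cM,\ptw}}{\ip{u',\ptw}}\,u' .
\end{equation}
This implies \eqref{eq:Rbnd}, because
$\nrm{u'}_{H^{-1}}\le\nrm{\Phi_\s'}_{L^2}+\nrm{v}_{L^2}\le C$.
\end{proof}

\subsection{Variational formulation}

We use It\^o's formula in the following form \cite[Thm.~4.32]{DZ}. Let
$dZ=X\,dt+B\,d\beta_t$ in a separable Hilbert space, where $X$ and $B$ are
progressively measurable and almost surely integrable, respectively square
integrable, in time. If a real function $F$ and its first two derivatives are
uniformly continuous on bounded sets, then
\begin{equation}\label{eq:ito}
dF(Z)=DF(Z)\,dZ+\tfrac12D^2F(Z)[B,B]\,dt .
\end{equation}
The first half of the proof below is the computation of \cite[\S5]{HH19}. The
second half is the usual smoothing argument for energy identities; compare
\cite{Kry}.

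\begin{proof}[Proof of Proposition~\ref{prp:ito}]
By continuity, $N_\e\le\eta$ on $[0,\tst]$. Hence
$\nrm{V}_{L^2}\le\delta_v$ on this interval, and
Proposition~\ref{prp:bounds} yields the deterministic bound
\begin{equation}\label{eq:integr}
\int_0^{\tst}\Big[\nrm{V}_{H^1}^2+\nrm{\cR_\s(V)}_{H^{-1}}^2
 +\nrm{\cS_\s(V)}_{L^2}^2\Big]\,ds\le C\big(T+e^{\e T}\eta\big).
\end{equation}
It is used only to justify the integrals and limits below.

Fix $\zeta\in C_c^\infty(\R;\R^n)$. The function
$F(w,\gamma)=\ip{\Phi_0+w,T_\gamma\zeta}$ is smooth on $H^{-1}\times\R$, and
all its derivatives are bounded on bounded sets. We apply \eqref{eq:ito} to
$Z=(U-\Phi_0,\Gamma)$, using $\partial_\gamma T_\gamma\zeta=-T_\gamma\zeta'$.
With $u=T_{-\Gamma}U=\Phi_\s+V$, the result is
\begin{equation}
\begin{aligned}
d\ip{u,\zeta}={}&\ip{\rho u''+f(u),\zeta}\,dt+\s\ip{g(u),\zeta}\,d\beta_t
 -\ip{u,\zeta'}\,d\Gamma\\
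&+\s^2\Big[\tfrac12b(u)^2\ip{u,\zeta''}-b(u)\ip{g(u),\zeta'}\Big]\,dt .
\end{aligned}
\end{equation}
Here $-\ip{u,\zeta'}=\ip{u',\zeta}$, and the square bracket equals
$\ip{\partial_\xi\cC(u),\zeta}$. We insert \eqref{eq:phase} and let $\zeta$
run through a countable set that is dense in $H^1$. This shows that
\begin{equation}\label{eq:V}
dV=\cR_\s(V)\,dt+\s\cS_\s(V)\,d\beta_t
\end{equation}
holds in $H^{-1}$ on $[0,\tst]$. Pairing with $\ptw$ and using
\eqref{eq:orth} and \eqref{eq:init}, we get $\ip{V(t),\ptw}=0$.

Next let $J_k=(1-k^{-1}\partial_{\xi\xi})^{-1}$. This Fourier multiplier maps
$H^{-1}$ boundedly into $H^1$. On each of $H^{-1}$, $L^2$ and $H^1$ it is a
contraction that converges strongly to the identity as $k\to\infty$. We apply
\eqref{eq:ito} to \eqref{eq:V} and the bounded quadratic form
$F(v)=\ip{AJ_kv,J_kv}$ on $H^{-1}$. This gives \eqref{eq:energy} with $V$,
$\cR_\s(V)$ and $\cS_\s(V)$ replaced by their images under $J_k$, also inside
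\eqref{eq:D}. Since $A$ is bounded on $H^1$ and on $L^2$, the three integrands
\begin{equation}
\ip{J_k\cR_\s(V),AJ_kV},\qquad\ip{AJ_k\cS_\s(V),J_k\cS_\s(V)},\qquad
\ip{J_k\cS_\s(V),AJ_kV}
\end{equation}
converge almost everywhere to their counterparts without $J_k$. They are
dominated by $C\nrm{\cR_\s(V)}_{H^{-1}}\nrm{V}_{H^1}$,
$C\nrm{\cS_\s(V)}_{L^2}^2$ and $C\nrm{\cS_\s(V)}_{L^2}$, respectively. In view
of \eqref{eq:integr}, dominated convergence and the It\^o isometry give
\eqref{eq:energy} at $t\wedge\tst$ for each $t$, as well as the martingale
property. Both sides are continuous, so the identity holds for all $t\le\tst$
simultaneously.
\end{proof}

\section{Nonlinear stability}\label{sec:nls}

It remains to bound the drift in \eqref{eq:energy} and to take expectations.

\begin{prop}\label{prp:drift}
Assume (HDt), (HSt) and (HTw). After decreasing $\delta_\s$, there are
$C_1>0$ and $0<\delta_\eta\le\delta_v^2$ such that
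\begin{equation}\label{eq:drift}
\cD_\s(v)\le-\nrm{v}_{H^1}^2+C_1\s^2
\end{equation}
for $0\le\s\le\delta_\s$ and all $v\in H^1$ with $\ip{v,\ptw}=0$ and
$\nrm{v}_{L^2}^2\le\delta_\eta$.
\end{prop}

\begin{proof}
Propositions~\ref{prp:A} and \ref{prp:bounds} give
\begin{equation}
\begin{aligned}
\cD_\s(v)&\le2\ip{\Ltw v,Av}
 +2\nrm{\cR_\s(v)-\Ltw v}_{H^{-1}}\nrm{Av}_{H^1}
 +C\s^2\nrm{\cS_\s(v)}_{L^2}^2\\
&\le-2\nrm{v}_{H^1}^2+C_1\big(\s^2+\nrm{v}_{L^2}\big)\nrm{v}_{H^1}^2+C_1\s^2 .
\end{aligned}
\end{equation}
It suffices to arrange that $C_1(\delta_\s^2+\delta_\eta^{1/2})\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:init} we can choose $K\ge C_1$ such that
\begin{equation}\label{eq:K}
\nrm{V(0)}_{L^2}^2\le\ip{AV(0),V(0)}\le\tfrac12K\nrm{u_0-\Phi_\s}_{L^2}^2 .
\end{equation}
If $\nrm{V(0)}_{L^2}^2\ge\eta$, the right-hand side of \eqref{eq:main} is at
least one and there is nothing to prove. Otherwise Proposition~\ref{prp:ito}
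applies, and \eqref{eq:drift} holds for $v=V(s)$ at almost every $s\le\tst$.
On the event that $\sup_{[0,T]}N_\e>\eta$ we have $N_\e(\tst)=\eta$. Taking
expectations in \eqref{eq:energy} at $t=\tst$, we find
\begin{equation}
\begin{aligned}
\eta\,p_\e(T,\eta,u_0)\le E\,N_\e(\tst)
&\le E\Big[\ip{AV(\tst),V(\tst)}+\int_0^{\tst}\nrm{V}_{H^1}^2\,ds\Big]\\
&\le\ip{AV(0),V(0)}+C_1\s^2T .
\end{aligned}
\end{equation}
Together with \eqref{eq:K} this proves \eqref{eq:main}.
\end{proof}

\subsection{Exponential moments}\label{sec:exp}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
We take $K$ from \eqref{eq:K}. Both bounds are trivial if
$\nrm{V(0)}_{L^2}^2\ge\eta$, so we assume the opposite. Since $p_\e$ is
non-increasing in $\e$, we may also assume that
$\e\nrm{A}_{L^2\to L^2}\le\frac14$, and in particular that $\e\le1$. Put
\begin{equation}
I(t)=\int_0^te^{-\e(t-s)}\nrm{V(s)}_{H^1}^2\,ds,\qquad
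Y=\ip{AV,V}+\tfrac12I\ge\tfrac12N_\e ,
\end{equation}
and note that $I'=\nrm{V}_{H^1}^2-\e I$. On $[0,\tst]$ we have
$\nrm{V}_{L^2}\le1$, so \eqref{eq:Sbnd} gives
$|\ip{\cS_\s(V),AV}|\le C_2\nrm{V}_{H^1}$ for some $C_2>0$.

Let $\kappa=\min\{(8C_2^2)^{-1},\e/C_1\}$ and $\lambda=\kappa/\s^2$. By
\eqref{eq:energy}, \eqref{eq:drift} and the scalar It\^o formula, the drift of
$e^{\lambda Y}$ on $[0,\tst]$ is at most
\begin{equation}
\lambda e^{\lambda Y}\Big[C_1\s^2-\big(\tfrac12-2\kappa C_2^2\big)\nrm{V}_{H^1}^2
 -\tfrac{\e}{2}I\Big]
\le\e\,e^{\lambda Y}(1-\lambda Y)\le\e .
\end{equation}
Here we used $\frac14\nrm{V}_{H^1}^2\ge\e\ip{AV,V}$ and $e^y(1-y)\le1$. As $Y$
is bounded on $[0,\tst]$, the stochastic integral has mean zero. Hence
\begin{equation}\label{eq:moment}
E\,e^{\lambda Y(\tst)}\le e^{\lambda Y(0)}+\e T\le(1+T)e^{\lambda Y(0)} .
\end{equation}
Set $K_\e=2/\kappa$ and observe that $p_\e\le P(Y(\tst)\ge\eta/2)$. Markov's
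inequality, \eqref{eq:moment} and \eqref{eq:K} give \eqref{eq:exp}. Jensen's
inequality turns \eqref{eq:moment} into
$E\,Y(\tst)\le Y(0)+\lambda^{-1}\ln(1+T)$, which gives \eqref{eq:log}.
\end{proof}

\end{document}
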